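\documentclass[10pt]{article}
\usepackage[left=28mm,right=28mm,top=20mm,bottom=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\gdim}{\operatorname{gdim}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rcodomdim}{\!\operatorname{-codomdim}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathfrak{S}}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{thmintroduction}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}

\title{On the uniqueness of faithful quasi-hereditary covers}
\author{Claude}
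\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study to what extent a faithful quasi-hereditary cover is determined by the algebra that it covers. We show that no degree of faithfulness makes the covers of a group algebra or of a Hecke algebra unique up to derived equivalence.

This follows from a classification of all $2$-faithful covers of the principal $p$-block of $\Sym_p\times\Sym_p$. There are exponentially many, and we compute the Hemmer--Nakano dimension of each. Such a cover is derived equivalent to the one given by Schur algebras exactly when its quality is optimal, and it is Morita equivalent to that cover as a quasi-hereditary algebra exactly when it is Ringel self-dual. We also prove that an algebra with a semisimple deformation has finitely many $2$-faithful covers, all indexed by its ordinary characters. For general symmetric algebras, even the number of simple modules of a cover can vary.
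\end{abstract}

\section{Introduction}

Quasi-hereditary covers, introduced by Rouquier \cite{Rou}, present the module category of a finite-dimensional algebra $B$ as a quotient of a highest weight category. A cover is called $n$-faithful if its Schur functor preserves extension groups up to degree $n$ between modules with a standard filtration. The model is the Schur algebra $S_k(d,d)$, which in characteristic $p\geq 5$ is a $(p-3)$-faithful cover of $k\Sym_d$ (see \cite{HN,FK}). In \cite{Cru}, Cruz expressed the quality of a cover as a relative codominant dimension over its Ringel dual, and used this to construct covers of quotients of Hecke algebras. Further faithful covers were obtained recently in \cite{BDD,LNX}.

Many applications of covers, including the approach to Ringel self-duality in \cite{Cru}, rest on Rouquier's uniqueness theorem: a $1$-faithful cover is determined by the images of its standard modules. This requires knowing those images in advance, or at least their ordering, and it leaves open the following question.
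\begin{enumerate}[(1)]
\item \emph{How much of a faithful cover is determined by $B$ alone?}
\end{enumerate}

\paragraph*{Motivation from derived equivalences}
Uniqueness up to Morita equivalence is too much to expect. A Hecke algebra is covered by the category $\mathcal O$ of a rational Cherednik algebra for each choice of logarithms of its parameters, and these covers can differ. However, Rouquier conjectured \cite{Rou}, and Losev proved \cite{Los}, that they are all derived equivalent. This agrees with the view of covers as resolutions of singularities, and with the Bondal--Orlov conjecture on crepant resolutions (see \cite{VdB}). It is natural to ask whether Losev's theorem comes from a general property of covers.
\begin{enumerate}[(1)]\setcounter{enumi}{1}
\item \emph{Are any two sufficiently faithful covers of a symmetric algebra derived equivalent?}
\end{enumerate}

\paragraph*{Contributions and main results}
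We answer Question (2) in the negative, already for group algebras and Hecke algebras. Let $Z$ be the basic algebra of a weight one block of a Hecke algebra of type $A$ in quantum characteristic $e$, and let $\Gamma$ be the basic algebra of the corresponding block of the $q$-Schur algebra. To each sequence of signs $\eps\in\{\pm1\}^e$ we attach a cover $A^\eps$ of $Z\otimes Z$, obtained by dualising the Specht modules of the second factor as prescribed by $\eps$. Put
\begin{equation}\label{height}
h(\eps)=\max\big(\{0\}\cup\{-\eps_i(\eps_{i+1}+\dots+\eps_{s-1}) \colon i<s,\ \eps_i=\eps_s\}\big).
\end{equation}
This number takes every value from $0$ to $e-2$. It is zero exactly when $\eps$ changes sign at most once.

\begin{thmintroduction}[Theorems \ref{quality}, \ref{derived} and \ref{ringel}]
Let $e\geq5$. Up to automorphisms of $Z\otimes Z$, its $2$-faithful covers are the covers $A^\eps$ with $h(\eps)\leq e-5$. For these, the following assertions hold.
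\begin{enumerate}[(a)]
\item The Hemmer--Nakano dimension of $A^\eps$ is $e-3-h(\eps)$.
\item $A^\eps$ is derived equivalent to $\Gamma\otimes\Gamma$ if and only if $h(\eps)=0$.
\item $A^\eps$ is Ringel self-dual if and only if $\eps$ is constant, in which case $A^\eps$ is $\Gamma\otimes\Gamma$.
\end{enumerate}
\end{thmintroduction}

For instance, for $p\geq7$ the principal block of $\Sym_p\times\Sym_p$ has a $(p-4)$-faithful cover which is not derived equivalent to the cover by Schur algebras. The same happens for Hecke algebras of type $B$ over $\mathbb C$ (Corollary \ref{groups}). So Losev's theorem does not extend from categories $\mathcal O$ to all faithful covers.

These covers cannot be separated by decomposition numbers of the covered algebra. The reason is the first half of the next result, which addresses Question (1) in general.

\begin{thmintroduction}[Theorems \ref{deform} and \ref{ranks}]
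\leavevmode
\begin{enumerate}[(a)]
\item If $B$ has a deformation with split semisimple generic fibre, then $B$ has finitely many $2$-faithful covers. Each of them deforms with $B$, and its standard modules correspond to the irreducible characters of the generic fibre.
\item For every $n$, there is a symmetric algebra with two $n$-faithful covers having different numbers of simple modules. The Ringel duals of both covers are again $n$-faithful.
\end{enumerate}
\end{thmintroduction}

Dominant and global dimension are derived invariants of algebras with a simple preserving duality, under the hypotheses of \cite{FHK}. The new covers have no such duality, so we use graded Coxeter eigenvalues instead. We compute these from explicit Young modules, indexed by walks on the integers.

Two natural cases remain open. We do not classify the covers of a block of weight at least two of a single symmetric group. We also do not decide Question (2) when both covers have a simple preserving duality.

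\paragraph*{Organisation}
Section \ref{prelim} collects the facts on covers, gradings and Brauer lines that we need. Section \ref{general} deals with the number of simple modules of a cover. In Section \ref{square}, we classify the $2$-faithful covers of $Z\otimes Z$, compute their quality and compare their derived categories with that of $\Gamma\otimes\Gamma$. Section \ref{applications} treats Ringel self-duality and gives the consequences for group algebras and Hecke algebras.

\section{Preliminaries}\label{prelim}

Throughout, $k$ is an algebraically closed field, $\otimes=\otimes_k$ and $D=\Hom_k(-,k)$. Algebras and left modules are finite-dimensional over $k$ unless another ground ring is specified, and equivalences are $k$-linear. We write $\F(\Theta)$ for the category of modules filtered by members of a family $\Theta$.

\subsection{Covers and standard systems}

Let $A$ be quasi-hereditary, let $P$ be a projective $A$-module, and put $B=\End_A(P)^{op}$ and $F=\Hom_A(P,-)$. For $n\geq0$, the pair $(A,P)$ is an \textbf{$n$-faithful cover} of $B$ if $F$ induces bijections $\Ext^t_A(M,N)\to\Ext^t_B(FM,FN)$ for all $M,N\in\F(\Delta)$ and $0\leq t\leq n$. The largest such $n$ is the \textbf{Hemmer--Nakano dimension} of the cover.

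\begin{Def}
A \textbf{standard system} over $B$ is a finite totally ordered family of modules $\Theta_\lambda$ such that $B\in\F(\Theta)$ and
\[\End_B(\Theta_\lambda)=k,\qquad \Hom_B(\Theta_\lambda,\Theta_\mu)=0\ \ (\lambda>\mu),\qquad \Ext^1_B(\Theta_\lambda,\Theta_\mu)=0\ \ (\lambda\geq\mu).\]
A \textbf{Young module} for $\lambda$ is a module $Y_\lambda$ which maps onto $\Theta_\lambda$ with kernel in $\F(\Theta_{>\lambda})$ and satisfies $\Ext^1_B(Y_\lambda,\Theta_\mu)=0$ for all $\mu$.
\end{Def}

We use the standardisation theorem of Dlab and Ringel \cite[Theorem 2]{DR}. Young modules exist, and for $Y=\bigoplus Y_\lambda$ the category $\add Y$ consists of the Ext-projective objects of $\F(\Theta)$. The algebra $A=\End_B(Y)^{op}$ is quasi-hereditary with standard modules $\Hom_B(Y,\Theta_\lambda)$, and $\Hom_B(Y,-)$ is an equivalence of exact categories $\F(\Theta)\to\F(\Delta)$.

Hence $(A,\Hom_B(Y,B))$ is a $1$-faithful cover of $B$. Conversely, every $1$-faithful cover arises in this way from the modules $F\Delta(\lambda)$, after refining its order. We identify two such covers when they give the same set of $B$-modules.

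\begin{Lemma}\label{criterion}
Let $n\geq1$. The cover attached to $\Theta$ is $n$-faithful if and only if $\Ext^t_B(Y,\Theta_\mu)=0$ for all $\mu$ and $1\leq t\leq n$. In that case, $F$ is injective on $\Ext^{n+1}$ between modules in $\F(\Delta)$.
\end{Lemma}
\begin{proof}
The condition is necessary because $Y=FA$. Conversely, let $M,N\in\F(\Delta)$. Then $\Omega M\in\F(\Delta)$, and $\Ext_A^{t-1}(\Omega M,N)\simeq\Ext_A^t(M,N)$ for $t\geq2$. The corresponding connecting map over $B$ is bijective for $2\leq t\leq n$ and injective for $t=n+1$. Both claims follow by induction on $t$.
\end{proof}

\paragraph{Ringel duality}
Let $T$ be a characteristic tilting $A$-module and let $R(A)=\End_A(T)^{op}$ be the Ringel dual. The algebra $A$ is \textbf{Ringel self-dual} if there is a Morita equivalence between $A$ and $R(A)$ preserving standard modules.

If $B$ is symmetric, then $P=\Hom_B(Y,B)\simeq DY$ is injective, so $P\in\add T$. Every projective-injective $A$-module lies in $\add P$, since it embeds in a module of $\add P$. We write $P\rcodomdim M\geq n$ if the first $n$ terms of a projective resolution of $M$ lie in $\add P$. We need the following case of the main result of Cruz.

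\begin{Theorem}[{\cite[Subsection 5.3]{Cru}}]\label{cruz}
Let $P$ be projective-injective. Then $P\rcodomdim T=P\rcodomdim\bigoplus_\lambda\nabla(\lambda)$. For $n\geq2$, this number is at least $n$ if and only if $(R(A),\Hom_A(T,P))$ is an $(n-2)$-faithful cover of $\End_A(P)^{op}$.
\end{Theorem}

\subsection{Gradings and the Serre operator}

Let $A$ be a $\mathbb Z^2$-graded algebra of finite global dimension. Let $\mathcal K(A)$ be the Grothendieck group of graded $A$-modules, with scalars extended to $\mathbb Q(u,v)$, where $u$ and $v$ act by raising degrees. Write $\bar u=u^{-1}$ and $\bar v=v^{-1}$. The \textbf{Euler form}
\[\langle M,N\rangle=\sum_t(-1)^t\gdim\Ext^t_A(M,N)\]
is non-degenerate and antilinear in $M$. The Serre functor $\nu=DA\otimes^{\mathbf L}_A-$ satisfies $\langle M,N\rangle=\overline{\langle N,\nu M\rangle}$. So, if $G$ is a Gram matrix of the form, then $\nu$ acts on $\mathcal K(A)$ by $G^{-1}\overline G^{\mathsf T}$.

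The next lemma uses the known fact that rigid complexes are gradable (compare \cite{HS,Rou2}). Its hypothesis does not mention a grading and is preserved by derived equivalences.

\begin{Lemma}\label{monomial}
Assume that $\mathbb Q\otimes_{\mathbb Z}K_0(A)$ has a basis of classes of indecomposable complexes $X$ such that $\Hom(X,X[1])=0$ and $\nu X$ is an even shift of $X$. Then, for every $\mathbb Z^2$-grading of $A$, all eigenvalues of $\nu$ on $\mathcal K(A)$ are monomials $u^mv^n$.
\end{Lemma}
\begin{proof}
Represent $X$ by a minimal complex of projectives. The grading gives an action of the torus $\mathbb T=(k^\times)^2$ on $A$. The twists of $X$ by $\mathbb T$ form a connected family of rigid complexes with the same terms. Rigid complexes have open orbits \cite[Theorem 7, Corollary 8]{HS}, so all these twists are isomorphic.

Therefore the algebraic group of pairs $(g,\psi)$, with $g\in\mathbb T$ and $\psi$ a $g$-semilinear automorphism of the complex $X$, maps onto $\mathbb T$. So does a maximal torus $\mathbb T'$ of this group. Since $X$ has a local endomorphism ring, the kernel of $\mathbb T'\to\mathbb T$ is the group of scalars. This extension of tori splits, and a splitting grades $X$.

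Now $\nu X$ is graded too. Since the endomorphism ring is local, some homogeneous component of an isomorphism $\nu X\simeq X[2r]$ is an isomorphism. Thus $[X]$ is an eigenvector with monomial eigenvalue. These eigenvectors form a basis, as is seen by putting $u=v=1$.
\end{proof}

\subsection{The Brauer line}

Fix $e\geq5$. The $k[[x]]$-algebra
\[\mathcal E=k[[x]]\langle\alpha,\beta\rangle/(\alpha^2,\ \beta^2,\ \alpha\beta+\beta\alpha-x)\]
has basis $1,\alpha,\beta,\alpha\beta$. Give $\alpha$ weight $-1$ and $\beta$ weight $1$, and form the matrix algebra $\tilde Z=(\mathcal E_{i-j})_{1\leq i,j\leq e-1}$. Its reduction $Z=\tilde Z/x\tilde Z$ is the Brauer tree algebra of a line with $e-1$ edges and multiplicity one.

A weight graded $\mathcal E$-module gives a $\tilde Z$-module by keeping the weights $1,\dots,e-1$. The free module generated in weight $j$ gives the projective module $\tilde Q_j$. For $1\leq j\leq e$, take $k[[x]]$ in each of the weights $j-1$ and $j$. Letting $(\alpha,\beta)$ act by $(1,x)$ gives a lattice $\tilde S_j^+$, and letting it act by $(x,1)$ gives $\tilde S_j^-$. These two lattices coincide exactly for $j=1$ and $j=e$. For $j<e$, there are exact sequences
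\begin{equation}\label{green}
0\to\tilde S^+_{j+1}\to\tilde Q_j\to\tilde S^+_j\to0,\qquad 0\to\tilde S^-_j\to\tilde Q_j\to\tilde S^-_{j+1}\to0.
\end{equation}
After inverting $x$, the algebra $\tilde Z$ becomes a product of $e$ matrix algebras, one for each $\tilde S_j^\pm$.

We drop the tilde for reductions modulo $x$. The modules $V^+=S_e^\pm$ and $V^-=S_1^\pm$ are simple. The \textbf{reflection} of the line is an automorphism of $Z$ which exchanges $S_j^+$ and $S_{e+1-j}^-$.

\begin{Lemma}\label{line}
Let $\eta=\pm1$, and order the modules $S_j^\eta$ by the value of $\eta j$. The following assertions hold.
\begin{enumerate}[(a)]
\item The modules $\Omega^wV^\eta$, $0\leq w\leq e-1$, are the modules $S_j^{-\eta}$ in increasing order.
\item $\Ext_Z^t(V^\eta,V^\eta)=0$ for $1\leq t\leq2e-4$, and $\Ext^t_Z(V^\eta,V^{-\eta})\neq0$ for $t=e-2,\ e-1$.
\item $\Ext^t_Z(V^\eta,S_j^\eta)=0$ for all $j$ and $1\leq t\leq e-3$.
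\item The $S_j^\eta$ form a standard system with Young modules $Q_1,\dots,Q_{e-1},V^\eta$. Its smallest member is $V^{-\eta}$ and its largest is $V^\eta$. The resulting cover is $(e-3)$-faithful.
\end{enumerate}
\end{Lemma}
\begin{proof}
By reflection, we may take $\eta=1$. The sequences (\ref{green}) give (a). They also show that the minimal projective resolution of the simple module $V^+$ begins with $Q_{e-1},\dots,Q_1,Q_1,\dots,Q_{e-1}$, which gives (b). Assertion (c) follows since $S_j^+=\Omega^{j-e}V^+$.

A non-zero map $S_j^+\to S_{j'}^+$ forces $j'\in\{j,j+1\}$. For $j<e$, the group $\Ext^1_Z(S_j^+,S_{j'}^+)$ is a quotient of $\Hom_Z(S_{j+1}^+,S_{j'}^+)$. Together with (c) and Lemma \ref{criterion}, this proves (d).
\end{proof}

Let $\Gamma=\End_Z(Z\oplus V^+)^{op}$ be this cover, with Schur functor $f$. The algebras $Z$ and $\Gamma$ are the basic algebras of weight one blocks of Hecke algebras and of $q$-Schur algebras $S_q(d,d)$ (see \cite{EN}).

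Write $P_j,L_j,\Delta_j,\nabla_j$ for the projective, simple, standard and costandard $\Gamma$-modules. Then $\Delta_1=\nabla_1=L_1$, and for $j>1$ both $\Delta_j$ and $\nabla_j$ have composition factors $L_j,L_{j-1}$. We have $f\Delta_j=S_j^+$, $f\nabla_j=S_j^-$ and $P_e=\Delta_e$. For $j<e$, the module $P_j$ is injective and there are exact sequences
\begin{equation}\label{gamma}
0\to\Delta_{j+1}\to P_j\to\Delta_j\to0,\qquad0\to\nabla_j\to P_j\to\nabla_{j+1}\to0.
\end{equation}
The arrows of $\Gamma$ give maps $\sigma_s\colon P_{s-1}\to P_s$ and $\tau_s\colon P_s\to P_{s-1}$, with $\sigma_{s+1}\sigma_s=0=\tau_s\tau_{s+1}$.

Splicing the sequences (\ref{gamma}) gives an injective resolution of $P_e$ in which $\nabla_e$, the injective hull of $L_e$, occurs only in degree $2e-2$. Consequently,
\begin{equation}\label{serre}
\nu P_j\simeq P_j\quad(j<e),\qquad \nu L_e\simeq L_e[2e-2].
\end{equation}

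\section{The number of simple modules of a cover}\label{general}

\subsection{Algebras with a semisimple deformation}

Let $R$ be a complete regular local ring with residue field $k$ and quotient field $K$. Let $\tilde B$ be an $R$-algebra, free of finite rank, such that $K\otimes_R\tilde B$ is split semisimple, and put $B=k\otimes_R\tilde B$. By a \textbf{lattice} we mean a $\tilde B$-module which is free of finite rank over $R$.

Part (b) below is Rouquier's principle that a deformed cover is determined by its order \cite[Subsection 4.2]{Rou}. Our point is that a $2$-faithful cover deforms automatically.

\begin{Theorem}\label{deform}
Let $(A,P)$ be an $n$-faithful cover of $B$ with $n\geq2$, and let $\Theta$ be its standard system. The following assertions hold.
\begin{enumerate}[(a)]
\item Each $\Theta_\lambda$ lifts to a lattice $\tilde\Theta_\lambda$. The modules $K\otimes_R\tilde\Theta_\lambda$ are the simple $K\otimes_R\tilde B$-modules, without repetition. Every projective $\tilde B$-module is filtered by the $\tilde\Theta_\lambda$, with smaller labels nearer the top.
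\item The cover is determined by the resulting order on the simple $K\otimes_R\tilde B$-modules. In particular, $B$ has finitely many $2$-faithful covers.
\item The cover is the reduction of an $n$-faithful split quasi-hereditary cover of $\tilde B$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Recall that a $B$-module $M$ with $\Ext^2_B(M,M)=0$ lifts to a lattice, since $R$ is complete. Given lattices $\tilde M,\tilde N$ with reductions $M,N$, the groups $\Ext^t_{\tilde B}(\tilde M,\tilde N)$ are computed by a minimal complex of free $R$-modules of ranks $\dim\Ext^t_B(M,N)$. Hence:
\begin{equation}\label{base}
\text{if }\Ext^1_B(M,N)=0,\text{ then }\Hom_{\tilde B}(\tilde M,\tilde N)\text{ is free with reduction }\Hom_B(M,N).
\end{equation}

By $2$-faithfulness, $\Ext^2_B(\Theta_\lambda,\Theta_\lambda)=0$, so the lifts $\tilde\Theta_\lambda$ exist. By (\ref{base}), $\End(\tilde\Theta_\lambda)=R$, and $\Hom(\tilde\Theta_\lambda,\tilde\Theta_\mu)=0$ for $\lambda>\mu$. So their generic fibres are simple and distinct.

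Let $\tilde M$ be a lattice with $M\in\F(\Theta)$, and let $\lambda$ be the smallest label occurring in $M$. There is a surjection $M\to\Theta_\lambda$ with kernel in $\F(\Theta_{\geq\lambda})$, and $\Ext^1_B(M,\Theta_\lambda)=0$. By (\ref{base}), it lifts to a surjection $\tilde M\to\tilde\Theta_\lambda$, whose kernel is a lattice lifting the previous kernel. By induction, $\tilde M$ has the required filtration. This applies to projective modules. Taking $\tilde M=\tilde B$ shows that every simple $K\otimes_R\tilde B$-module occurs, and (a) follows.

The term $\tilde B_{\geq\lambda}$ of the filtration of $\tilde B$ has a torsion-free quotient. So it is the intersection of $\tilde B$ with the sum of the blocks of $K\otimes_R\tilde B$ labelled by $\mu\geq\lambda$. The reduction of $\tilde B_{\geq\lambda}/\tilde B_{>\lambda}$ is a non-zero sum of copies of $\Theta_\lambda$. This proves (b).

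Finally, $Y$ lifts to a lattice $\tilde Y$. By (\ref{base}), $\tilde B\in\add\tilde Y$, and the algebra $\End(\tilde Y)^{op}$ and its modules $\Hom(\tilde Y,\tilde\Theta_\lambda)$ are $R$-free lifts of $A$ and $\Delta(\lambda)$. Such a lift is split quasi-hereditary by \cite[Theorem 4.15]{Rou}. Over a regular local ring, $n$-faithfulness is inherited from the residue field (see \cite[Subsection 2.3]{Cru}). This proves (c).
\end{proof}

\subsection{Covers with different numbers of simple modules}

Grade $\mathcal H=k[x,y,z]/(x^2,y^2,z^2)$ by giving $x,y,z$ the degrees $(1,0)$, $(0,1)$, $(-1,-1)$. For $a,b\geq4$, let $\Pi=\{1,\dots,a\}\times\{1,\dots,b\}$, and form the matrix algebra
\[B_{a,b}=(\mathcal H_{s-t})_{s,t\in\Pi}.\]
It is symmetric, the form being the coefficient of $xyz$ in the trace. These algebras are rectangular analogues of the higher zigzag algebras of type $A$ \cite{Gra}, for which Bocca constructed quasi-hereditary covers \cite{Boc}.

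\begin{Theorem}\label{ranks}
The algebra $B_{a,b}$ has an $(a-2)$-faithful cover with $(a+1)b$ simple modules, and a $(b-2)$-faithful cover with $a(b+1)$ simple modules. Their Ringel duals are $(a-2)$-faithful and $(b-2)$-faithful covers, respectively.
\end{Theorem}
\begin{proof}
Exchanging $x$ and $y$ identifies $B_{a,b}$ with $B_{b,a}$, so it is enough to construct the first cover. Put $B=B_{a,b}$ and $\xi=(1,0)$. We call the first coordinate of a vertex its column.

A graded $\mathcal H$-module gives a $B$-module by keeping the degrees in $\Pi$. Let $Q_t$ and $\Theta_t$ be obtained from $\mathcal H$ and $\mathcal H/(x)$, generated in degree $t$. We use $\Theta_t$ for $t\in\{1,\dots,a+1\}\times\{1,\dots,b\}$, ordered by increasing first coordinate and then by decreasing second coordinate. For $t\in\Pi$, the module $Q_t$ is projective-injective, and there is an exact sequence
\begin{equation}\label{rect}
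0\to\Theta_{t+\xi}\to Q_t\to\Theta_t\to0.
\end{equation}

If $s\in\Pi$, then $\Hom_B(\Theta_s,\Theta_t)$ embeds in $(\Theta_t)_s$. If $t-\xi\in\Pi$, it embeds in $D(\Theta_s)_{t-\xi}$. In either case it has dimension at most one, and it vanishes unless
\[s-t\in\{(0,0),(0,1),(-1,-1),(-1,0)\}.\]
In the remaining case, $\Theta_s$ is supported in column $a$ and $\Theta_t$ in column $1$, so it vanishes. Thus a non-zero map $\Theta_s\to\Theta_t$ forces $s\leq t$. By (\ref{rect}), if $s\in\Pi$ and $\Ext^1_B(\Theta_s,\Theta_t)\neq0$, then $s+\xi\leq t$.

Let $Y'=\bigoplus_j\Theta_{(a+1,j)}$ and let $1\leq r\leq a-2$. If $r<i$, then $\Omega^{-r}\Theta_{(i,j)}=\Theta_{(i-r,j)}$. Otherwise this cosyzygy is supported in the first $r+1$ columns, since an injective hull extends the support by at most one column. In both cases it receives no non-zero map from $Y'$. Hence $\Ext^r_B(Y',\Theta_t)=0$ for all $t$. So $\Theta$ is a standard system with $Y=B\oplus Y'$, and its cover is $(a-2)$-faithful by Lemma \ref{criterion}.

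We have also shown that the modules $\Theta_{(1,j)}$ are Ext-injective in $\F(\Theta)$. Counting summands gives $T=P\oplus\bigoplus_j\Delta(1,j)$. The sequences (\ref{rect}) yield $P\rcodomdim T\geq a$, and Theorem \ref{cruz} completes the proof.
\end{proof}

\section{The covers of a product of two Brauer lines}\label{square}

In this section, $B=Z\otimes Z$. The reflections of the two factors and the exchange of the factors generate a group of eight automorphisms, which we call the \textbf{symmetries} of $B$.

\subsection{Standard systems}

For $\eps\in\{\pm1\}^e$, put
\[\Theta^\eps_{ij}=S_i^+\otimes S_j^{\eps_i},\qquad 1\leq i,j\leq e,\]
ordered lexicographically by $(i,\eps_ij)$. By Lemma \ref{line}(d) and the K\"unneth formula, these modules form a standard system. We denote the resulting cover by $A^\eps$. For constant $\eps$, it is the algebra $\Gamma\otimes\Gamma$.

\begin{Prop}\label{shape}
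Up to a symmetry of $B$, every $2$-faithful cover of $B$ is one of the covers $A^\eps$.
\end{Prop}
\begin{proof}
Apply Theorem \ref{deform} to the completed tensor square of $\tilde Z$ over $R=k[[x,y]]$. The labels of the cover become the pairs $(i,j)$.

The non-zero weight spaces of $\tilde\Theta_{ij}$ are free of rank one. The arrows of the first factor act between them by divisors of $x$, and those of the second factor by divisors of $y$. The two kinds of arrows commute, so parallel arrows act by associated elements. After rescaling a basis, $\tilde\Theta_{ij}$ is therefore of the form $\tilde S_i^\pm\otimes\tilde S_j^\pm$, with independent signs.

Fix $j$ and $i<e$, and choose a projective module $\tilde Q_i\otimes\tilde Q_{j'}$ in which the label $(i,j)$ occurs. Invert $y$, project to the $j$-th block of the second factor, and take its weight space $j'$. The filtration of Theorem \ref{deform}(a) becomes a two-step filtration of $\tilde Q_i\otimes_{k[[x]]}R[y^{-1}]$. Its factors are the first tensor factors of $\tilde\Theta_{ij}$ and $\tilde\Theta_{i+1,j}$, and the smaller label gives the quotient.

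A torsion-free quotient is determined by its generic fibre. So, by (\ref{green}), both factors have sign $+$ if $(i,j)<(i+1,j)$, and both have sign $-$ otherwise. For $1<i<e$, the lattices $\tilde S_i^+$ and $\tilde S_i^-$ remain non-isomorphic over $R[y^{-1}]$. It follows that the order is monotone in $i$ for fixed $j$, with some direction $\delta_j=\pm1$. In the same way it is monotone in $j$ for fixed $i$, with some direction $\eps_i$, and
\[\Theta_{ij}=S_i^{\delta_j}\otimes S_j^{\eps_i}.\]

It remains to show that $\delta$ or $\eps$ is constant. Otherwise, choose $i,j$ with $\eps_i\neq\eps_{i+1}$ and $\delta_j\neq\delta_{j+1}$. The order orients the edges of the square $\{i,i+1\}\times\{j,j+1\}$, and opposite edges point in opposite directions. There is no oriented cycle, so the two smallest labels are diagonally opposite.

Hence the image of $\tilde Q_i\otimes\tilde Q_j$ in the corresponding two simple modules is $R$-free. Its weight space $(i,j)$ is the image of the ring $R[s,t]/(s^2-xs,\,t^2-yt)$ under evaluation at two opposite corners of $\{0,x\}\times\{0,y\}$. This image is
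\[\{(g,g')\in R^2\colon g-g'\in(x,y)\}\simeq R\oplus(x,y),\]
which is not free. This contradiction finishes the proof.
\end{proof}

\subsection{Young modules and the quality of the covers}

It is convenient to work over $C=\Gamma\otimes Z$, with the standard system
\[E_{ij}=\Delta_i\otimes S_j^{\eps_i}.\]
The functor $f\otimes1$ sends $E_{ij}$ to $\Theta^\eps_{ij}$. By Lemmas \ref{criterion} and \ref{line}, the K\"unneth formula and the Five Lemma,
\begin{equation}\label{compare}
\text{on }\F(E),\ f\otimes1\text{ is bijective on }\Ext^t\text{ for }t\leq e-3\text{ and injective for }t=e-2.
\end{equation}
So $A^\eps$ is also the algebra attached to $E$. The projective modules $P_i\otimes Q_j$ are Young modules for all labels except those of the modules $\Delta_i\otimes V^{\eps_i}$. The remaining ones come from the following construction.

\begin{Lemma}\label{glue}
Let $N$ be an algebra and let $W_i,\dots,W_l$ be $N$-modules, where $1\leq i\leq l\leq e$. For each $i<s\leq l$, suppose given an exact sequence of one of the two forms
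\[\text{(up)}\quad0\to W_s\to M_s\to W_{s-1}\to0,\qquad\text{(down)}\quad0\to W_{s-1}\to M_s\to W_s\to0.\]
Then there is a $\Gamma\otimes N$-module $Y$, isomorphic to $\bigoplus_sP_s\otimes W_s$ over $\Gamma$, with the following properties. It has a filtration with factors $\Delta_s\otimes U_s$, smaller $s$ nearer the top, and
\begin{equation}\label{ext}
\Ext^t_{\Gamma\otimes N}(Y,\Delta_s\otimes M)\simeq\Ext^t_N(X_s,M)
\end{equation}
for every $N$-module $M$ and $t\geq 0$. Here $U_s$ and $X_s$ are given by
\[\begin{array}{c|ccccc}
&s=i&s\text{ up}&s\text{ down}&s=l+1\leq e&\text{otherwise}\\\hline
U_s&W_i&W_{s-1}\oplus W_s&M_s&W_l&0\\
X_s&W_i&M_s&W_{s-1}\oplus W_s&W_l&0
\end{array}\]
\end{Lemma}
\begin{proof}
Split each sequence over $k$, and let $c_s(n)$ be the off-diagonal part of the action of $n\in N$ on $M_s$. Let $n$ act on $\bigoplus P_s\otimes W_s$ by
\[1\otimes n+\sum_{s\text{ up}}\sigma_s\otimes c_s(n)+\sum_{s\text{ down}}\tau_s\otimes c_s(n).\]
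The only composites among the maps $\sigma_s,\tau_s$ used here are of the form $\sigma_{s+1}\sigma_s$ or $\tau_s\tau_{s+1}$, and they vanish. So this is an action, and it commutes with $\Gamma$.

The standard filtration of $Y$ over $\Gamma$, with equal labels grouped together, is canonical. It is therefore $N$-stable, with factors $\Delta_s\otimes U_s$ for $U_s=D\Hom_\Gamma(Y,\nabla_s)$. Put $X_s=D\Hom_\Gamma(Y,\Delta_s)=D\Delta_s\otimes_\Gamma Y$. Adjunction gives (\ref{ext}), naturally for all modules $Y$ with $\Ext^{>0}_\Gamma(Y,\Delta_s)=0$.

Both $\Hom_\Gamma(-,\Delta_s)$ and $\Hom_\Gamma(-,\nabla_s)$ are one-dimensional on $P_{s-1}$ and $P_s$, and zero on the other $P_r$. The first inverts $\sigma_s$ and kills $\tau_s$, and the second does the opposite. This gives the table.
\end{proof}

\begin{Def}
Fix $i$ and put $\eta=\eps_i$. The \textbf{walk from $i$} is the sequence
\[w_s=-\eta(\eps_{i+1}+\dots+\eps_s),\qquad i\leq s\leq l,\]
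where $l\leq e$ is maximal such that $w_i,\dots,w_l$ are non-negative. The step $s$ is up if $\eps_s=-\eta$, and down if $\eps_s=\eta$. We denote by $Y_i$ the $C$-module given by Lemma \ref{glue} for $W_s=\Omega^{w_s}V^\eta$, with the exact sequences taken from the minimal projective resolution of $V^\eta$.
\end{Def}

Note that $w_i=0$ and $w_s\leq e-1$. If $l<e$, then $w_l=0$ and $\eps_{l+1}=\eta$. By the table and Lemma \ref{line}(a), each $U_s$ is filtered by the $S_j^{\eps_s}$. So $Y_i$ maps onto $\Delta_i\otimes V^\eta$, and the kernel is filtered by members of $E$ with larger labels.

\begin{Theorem}\label{quality}
The Hemmer--Nakano dimension of the cover $A^\eps$ of $B$ is $\max\{1,\ e-3-h(\eps)\}$. If $h(\eps)\leq e-4$, then $A^\eps=\End_C(C\oplus\bigoplus_iY_i)^{op}$. In particular, up to symmetry, the $2$-faithful covers of $B$ are exactly the $A^\eps$ with $h(\eps)\leq e-5$.
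\end{Theorem}
\begin{proof}
Write $h=h(\eps)$. At a down step $s$ of any walk, $w_{s-1}\leq h$ by (\ref{height}). If $h>0$, equality occurs. Indeed, take a pair $i<s$ attaining $h$ with $s-i$ minimal. If the walk from $i$ first became negative at some $r<s$, then $\eps_r=\eps_i$, and the pair $r<s$ would give a larger value.

Assume first that $h\leq e-4$, and let $t\geq1$. By Lemma \ref{glue}, the group $\Ext^t_C(Y_i,E_{sj})$ is
\[\begin{cases}
\Ext_Z^t(V^\eta,S_j^\eta)&\text{if }s=i\text{ or }s=l+1,\\
\Ext_Z^{t+w_{s-1}}(V^\eta,S_j^\eta)\oplus\Ext_Z^{t+w_{s-1}-1}(V^\eta,S_j^\eta)&\text{if }s\text{ is down},\\
0&\text{otherwise.}
\end{cases}\]
By Lemma \ref{line}, these groups all vanish for $t\leq e-3-h$, and one of them is non-zero for $t=e-2-h$. So the $Y_i$ are Young modules, and the claims follow from (\ref{compare}) and Lemma \ref{criterion}.

Assume now that $h\geq e-3$. We must show that $A^\eps$ is not $2$-faithful. Take a pair $i<s$ attaining $h$, and put $\eta=\eps_i$. There are at most $e-2$ signs between them, so these are all $-\eta$, and $h=s-i-1\in\{e-3,e-2\}$.

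Let $Y'$ be the module given by Lemma \ref{glue} for $W_i,\dots,W_{s-1}$ alone. It has the submodule $\Delta_s\otimes W$, where $W=\Omega^hV^\eta$. Let $M$ be the quotient, and let $\mu$ be the label of $\Delta_s\otimes V^{-\eta}$, the smallest label with first coordinate $s$.

Then $M\in\F(E_{<\mu})$, and for $\lambda<\mu$ the group $\Ext^1_C(M,E_\lambda)$ embeds in $\Ext^1_C(Y',E_\lambda)=0$. So the $A^\eps$-module corresponding to $M$ is Ext-projective in $\F(\Delta_{<\mu})$. It is therefore a summand of the quotient of a projective module by a submodule in $\F(\Delta_{\geq\mu})$. Hence it has no second extensions with $\Delta(\mu)$.

On the other hand, the inclusion $\Delta_s\to P_{s-1}$ induces zero on $\Hom_\Gamma(-,\Delta_s)$. By the naturality of (\ref{ext}), the restriction map $\Ext^1_C(Y',E_\mu)\to\Ext^1_C(\Delta_s\otimes W,E_\mu)$ is zero. So $\Ext^2_C(M,E_\mu)$ contains
\[\Ext^1_C(\Delta_s\otimes W,E_\mu)\simeq\Ext_Z^{h+1}(V^\eta,V^{-\eta})\neq0.\]
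By (\ref{compare}), the cover is not $2$-faithful. The last assertion of the theorem follows from Proposition \ref{shape}.
\end{proof}

\begin{Remark}
The systems $\Theta^\eps$ and their images under symmetries give $2^{e+2}-4$ distinct covers. Only $O(e)$ sequences have $h(\eps)\geq e-4$, so $B$ has $2^{e+2}-O(e)$ covers which are $2$-faithful.
\end{Remark}

\subsection{Derived equivalences}

\begin{Theorem}\label{derived}
Assume that $h(\eps)\leq e-4$. Then $A^\eps$ is derived equivalent to $\Gamma\otimes\Gamma$ if and only if $h(\eps)=0$.
\end{Theorem}

\begin{proof}[Proof of sufficiency]
After reflecting the second factor, there is $0\leq m<e$ such that $\eps_i=-1$ exactly for $i\leq m$. Over $\Gamma\otimes\Gamma$, put $\hat E_{ij}=\Delta_i\otimes\nabla_j$ for $i\leq m$, and $\hat E_{ij}=\Delta_i\otimes\Delta_j$ for $i>m$. These modules generate the derived category, and $1\otimes f$ sends them to the $E_{ij}$.

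Let $\hat Y$ be the direct sum of the modules
\[P_i\otimes P_j\ \ (j<e),\qquad P_i\otimes L_1\ \ (i<m),\qquad P_i\otimes P_e\ \ (i>m),\]
and, if $m>0$, of the module given by Lemma \ref{glue} for $W_s=\Delta_{s-m+1}$, $m\leq s\leq e$, with up sequences from (\ref{gamma}). These $e^2$ summands are filtered by the $\hat E_{ij}$ with a unitriangular matrix of multiplicities. So $\hat Y$ generates the derived category.

For each summand, the module $X_s$ lies in $\add(P_1\oplus\dots\oplus P_{e-1}\oplus\Delta_1)$ if $s\leq m$, and it is projective if $s>m$. By (\ref{ext}), $\Ext^{>0}(\hat Y,\hat E_{sj})=0$. Hence $\hat Y$ is a tilting module.

Since $f$ is exact, (\ref{ext}) holds for $(1\otimes f)\hat Y$ with $fX_s$ in place of $X_s$. By Lemma \ref{line}, the images of the $e^2$ summands are thus Young modules for $E$. Moreover, $f$ is bijective on $\Hom_\Gamma(P_j,-)$ for $j<e$, on $\Hom_\Gamma(P_e,\Delta_j)$ and on $\Hom_\Gamma(L_1,\nabla_j)$. So $1\otimes f$ is bijective on $\Hom(\hat Y,\hat E_{sj})$. The first extension groups vanish on both sides, so it is bijective on $\End(\hat Y)$. Therefore $A^\eps\simeq\End(\hat Y)^{op}$.
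\end{proof}

\begin{proof}[Proof of necessity]
The modules $P_1,\dots,P_{e-1},L_e$ are rigid. Their classes form a basis of $\mathbb Q\otimes_{\mathbb Z}K_0(\Gamma)$, because $fL_e=0$ and the Cartan matrix of $Z$ has determinant $e$. By (\ref{serre}), their tensor products show that $\Gamma\otimes\Gamma$ satisfies the hypothesis of Lemma \ref{monomial}. So it suffices to grade $A^\eps$ and to show that, if $h(\eps)>0$, some eigenvalue of $\nu$ is not a monomial.

\emph{The grading.} Grade $\Gamma$ and $Z$ by path length, with shifts $u$ and $v$ respectively. Let $P_s$, $\Delta_s$ and $V^\pm$ be generated in degree zero, and take graded syzygies. In $Y_i$, place the generator of $P_s$ in degree $-w_s$. The maps $\sigma_s,\tau_s$ used in Lemma \ref{glue} then have degree zero. So $Y=C\oplus\bigoplus Y_i$ and $A^\eps$ are $\mathbb Z^2$-graded.

We identify a graded module $M\in\F(E)$ with the class of $\Hom_C(Y,M)$ in $\mathcal K=\mathcal K(A^\eps)$. The $E_{ij}$ form a basis of $\mathcal K$, and so do the Young modules. Let $\mathcal P\subset\mathcal K$ be spanned by the $P_s\otimes Q_j$, or equivalently by the $\Delta_s\otimes Q_j$. The classes $t_s$ of the modules $\Delta_s\otimes V^{\eps_s}$ form a basis of $\mathcal K/\mathcal P$.

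\emph{Splitting off $\mathcal P$.} For $N=Z$ or $N=C$, the graded Cartan matrix is invertible over $\mathbb Q(u,v)$. So $\gdim\Hom_N(Q,M)$, for $Q$ projective, extends uniquely to a sesquilinear form $\langle-,-\rangle_N$ on the graded Grothendieck group over this field. Let $\phi$ be the map from $\mathcal K$ to this group for $C$, induced by the Schur functor. It is bijective on $\mathcal P$. Define
\[\langle M,M'\rangle_0=\langle M,M'\rangle-\langle\phi M,\phi M'\rangle_C,\qquad d(X,M)=\gdim\Hom_Z(X,M)-\langle X,M\rangle_Z.\]
For each of our Young modules $Y'$, formula (\ref{ext}) gives
\begin{equation}\label{pairing}
\langle Y',\Delta_s\otimes M\rangle_0=d(X_s,M).
\end{equation}
Here we use $\langle\phi Y',\Delta_s\otimes M\rangle_C=\langle X_s,M\rangle_Z$, which follows by linearity from the case $Y'=P_r\otimes Q_j$.

The function $d$ vanishes when either argument is projective, because $Z$ is self-injective. Thus $\langle-,-\rangle_0$ vanishes when either argument lies in $\mathcal P$. It follows that $\mathcal K=\mathcal P\oplus\ker\phi$ is orthogonal on both sides for the Euler form. So $\nu$ preserves $\ker\phi\simeq\mathcal K/\mathcal P$, and there it is determined by the non-degenerate form $\langle-,-\rangle_0$.

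\emph{The Gram matrix.} Put $\rho=d(V^+,V^+)=d(V^-,V^-)\in\mathbb Q(v)$ and $\omega=(-1)^{e-1}v^e$. For $0\leq w\leq e-1$, Lemma \ref{line}(b) and dimension shifting give
\[d(\Omega^wV^\eta,V^\eta)=(-1)^w\rho.\]
The module $\Omega^{e-1}V^\eta$ is $V^{-\eta}$ placed in degree $e$. So, in the Grothendieck group of $\F(S^{-\eta})$ modulo projectives,
\[[\Omega^wV^\eta]=(-1)^w\omega[V^{-\eta}].\]
The factor $\Delta_s$ of $P_{s-1}$ is generated in degree one, and a non-zero map $P_{s-1}\to\Delta_s$ has degree one. The table of Lemma \ref{glue} and (\ref{pairing}) now give, in $\mathcal K/\mathcal P$,
\begin{align*}
Y_i&=t_i+\omega(1-u^2)\sum_{s\text{ up}}(-u)^{-w_s}t_s+u\,t_{l+1},\\
(\langle Y_i,t_s\rangle_0)_s&=\rho\Big(\mathbf e_i+(1-u^2)\sum_{s\text{ down}}(-u)^{w_s}\mathbf e_s+u\,\mathbf e_{l+1}\Big).
\end{align*}
The $\mathbf e_s$ are the unit row vectors, and terms with index $e+1$ are zero. Non-degeneracy forces $\rho\neq0$. Write the Gram matrix of the $t_s$ as $\rho G$. Its rows satisfy
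\begin{equation}\label{recursion}
G_i+\omega^{-1}(1-u^{-2})\sum_{s\text{ up}}(-u)^{w_s}G_s+u^{-1}G_{l+1}
=\mathbf e_i+(1-u^2)\sum_{s\text{ down}}(-u)^{w_s}\mathbf e_s+u\,\mathbf e_{l+1}.
\end{equation}
By descending induction on $i$, the entries of $G$ are Laurent polynomials.

Put $u=-(1+z)$. Then (\ref{recursion}) gives $G=I-2zJ+O(z^2)$, where
\[J_i=J_{l+1}+\omega^{-1}\sum_{s\text{ up}}\mathbf e_s+\sum_{s\text{ down}}\mathbf e_s+\mathbf e_{l+1}.\]
Since $\eps_{l+1}=\eps_i$ when $l<e$, the matrix $J$ is strictly upper triangular, and for $i<s$
\[J_{is}=\begin{cases}1&\text{if }\eps_i=\eps_s,\\\omega^{-1}&\text{if }\eps_i\neq\eps_s.\end{cases}\]

\emph{The eigenvalues.} On $\ker\phi$, the operator $(\rho/\bar\rho)\nu$ has matrix
\[G^{-1}\overline G^{\mathsf T}=I+2zH+O(z^2),\qquad H=J+\overline J^{\mathsf T}.\]
Suppose that the eigenvalues of $\nu$ on $\ker\phi$ are monomials $u^{m_r}v^{n_r}$. The factor $\rho/\bar\rho$ does not depend on $z$, and the matrix above is $I$ at $z=0$. So its eigenvalues are the $(1+z)^{m_r}$. Comparing coefficients of $z^3$ in $\tr\big((G^{-1}\overline G^{\mathsf T}-I)^3\big)$ gives
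\[8\tr H^3=\sum_rm_r^3\in\mathbb Z.\]
On the other hand,
\[\tr H^3=3\sum_{i<r<s}\big(J_{ir}J_{rs}\overline{J_{is}}+\overline{J_{ir}J_{rs}}J_{is}\big).\]
The summand is $\omega^2+\omega^{-2}$ if $\eps_i=\eps_s\neq\eps_r$, and it is $2$ otherwise. If $h(\eps)>0$, a triple of the first kind exists. Then $\tr H^3$ depends on $v$, a contradiction.
\end{proof}

\section{Applications}\label{applications}

\subsection{Ringel self-duality singles out the Schur algebra}

\begin{Theorem}\label{ringel}
For a $2$-faithful cover $(A^\eps,P)$ of $Z\otimes Z$, the following assertions are equivalent.
\begin{enumerate}[(i)]
\item The sequence $\eps$ is constant.
\item $A^\eps$ is Ringel self-dual.
\item $A^\eps$ has a simple preserving duality.
\item $P\rcodomdim T\geq1$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Write $A=A^\eps$. The algebra $\Gamma$ is Ringel self-dual and has a simple preserving duality (see \cite{Don}). Both properties pass to $\Gamma\otimes\Gamma$, so (i) implies (ii) and (iii).

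Every standard $A$-module embeds in a module of $\add P$. Applying a duality and Theorem \ref{cruz} shows that (iii) implies (iv).

Assume (ii). The $R(A)$-module $\Hom_A(T,P)\simeq D\Hom_A(P,T)$ is projective-injective. By counting summands, it corresponds to $P$, up to multiplicities, under the Morita equivalence with $A$. So $(R(A),\Hom_A(T,P))$ is $2$-faithful, and Theorem \ref{cruz} gives (iv).

Assume (iv), and suppose that $\eps_{i+1}\neq\eps_i$. Let $\mu$ be the smallest label with first coordinate $i+1$, so that $E_\mu=\Delta_{i+1}\otimes V^{\eps_i}$. This module occurs in $Y_i$, so there is a non-zero map $\Hom_C(Y,Y_i)\to\nabla(\mu)$. By Theorem \ref{cruz}, $\nabla(\mu)$ is a quotient of a module in $\add P$, and the map factors through that module.

On $\F(\Delta)$, the functor $\Hom_A(-,\nabla(\mu))$ depends only on the layer with label $\mu$. We thus obtain a map from $Y_i$ to a projective $C$-module $Q$ which is non-zero on these layers. The map on layers is induced by a map $U_{i+1}(Y_i)\to U_{i+1}(Q)$, followed by passage to a semisimple quotient of $U_{i+1}(Q)$. But $U_{i+1}(Y_i)=V^{\eps_i}\oplus\Omega V^{\eps_i}$ has no projective summand, whereas $U_{i+1}(Q)$ is projective. So the image lies in the radical, and the map on layers is zero. This contradiction proves (i).
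\end{proof}

\subsection{Group algebras and Hecke algebras}

\begin{Cor}\label{groups}
Let $n\geq2$ and $e\geq n+4$. Each of the following algebras has a block with two $n$-faithful covers which are not derived equivalent:
\begin{enumerate}[(a)]
\item the group algebras of $\Sym_e\times\Sym_e$ and of the Weyl group of type $B_{2e}$, if $k$ has characteristic $e$;
\item the complex Hecke algebra of type $B_{2e}$ with parameters $(q,Q)$, if $q$ is a primitive $e$-th root of unity and $Q$ is non-zero with $-Q$ not a power of $q$.
\end{enumerate}
In case (a), both covers lift to $n$-faithful split quasi-hereditary covers over the ring of Witt vectors of $k$, and the lifts are not derived equivalent over that ring.
\end{Cor}
\begin{proof}
Each algebra has a block Morita equivalent to $Z\otimes Z$. In type $B$, this follows from the theorem of Dipper and James \cite{DJ}: for these parameters, the algebra is Morita equivalent to the product of the Hecke algebras of $\Sym_r\times\Sym_{2e-r}$, $0\leq r\leq2e$.

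Take $\Gamma\otimes\Gamma$ and $A^\eps$ for $\eps=(1,-1,1,\dots,1)$. Here $h(\eps)=1$, so Theorems \ref{quality} and \ref{derived} apply. The lifts exist by Theorem \ref{deform}, and a derived equivalence between them would reduce to one over $k$.
\end{proof}

\begin{Remark}
Theorem \ref{deform} also applies to $k\Sym_d$ and to the centraliser algebras of tensor space studied in \cite{Cru}. Their $2$-faithful covers are therefore finite in number, and each is determined by an ordering of partitions. It remains to decide which orderings occur.
\end{Remark}

\end{document}
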